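\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\Z{\mathbb Z}
\newcommand\F{\mathbb F}
\newcommand\w{\mathbf w}
\newcommand\TT{\mathcal T}
\newcommand\HH{\mathcal H}
\newcommand\ep{\varepsilon}
\allowdisplaybreaks

\title{Totally Twisted Khovanov Homology with Anticommuting Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using anticommuting weights, we lift totally twisted Khovanov homology to even
Khovanov homology over the integers and to the universal Bar-Natan theory. For
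every connected link diagram we obtain a spanning tree complex with a
closed-form differential, and an explicit operator on it whose eigenspaces in
homology recover the bigrading.
\end{abstract}

\maketitle

\section{Introduction}

The Khovanov complex of a connected link diagram can be reduced to a complex
generated by the spanning trees of its Tait graph, and the known reductions
involve a trade-off. The complexes of Wehrli \cite{wehrli} and of Champanerkar
and Kofman \cite{ck} keep integer coefficients and both gradings, but do not
come with a formula for the differential. Banerjee, Chakraborty and Das
\cite{bcd} have since described such a differential as a sum over paths, using
discrete Morse theory. In the totally twisted complex of Roberts \cite{roberts},
by contrast, the differential only connects trees that differ by the exchange of
one edge, and each matrix entry is a sum of two fractions; see \cite{bl,kriz}
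for related constructions. Jaeger \cite{jaeger} proved that for knots this
complex computes reduced Khovanov homology, in characteristic $2$ and with the
$\delta$-grading only. Manion \cite{manion} lifted it to the integers, where it
computes the $\delta$-graded \emph{odd} Khovanov homology of knots.

In this note we construct a model of the second kind for the even theory over
the integers, and show how to read off both gradings from it. Let $D$ be a
connected diagram of an $\ell$-component link and let $C$ be its reduced
Bar-Natan complex over $\Z[H]$, which determines the reduced and unreduced
Khovanov homology with all coefficients. We define a Clifford algebra $\Lambda$,
faithfully flat over $\Z$, and a complex $T(D)$ with the following properties.
\begin{enumerate}
\item $T(D)$ is free over $\Lambda[H,U_2,\dots,U_\ell]$, with $2^{\ell-1}$
generators for each spanning tree. Its differential has the closed form
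\eqref{eq:tree}, and only connects trees that are equal or differ by one
exchange (Theorem~\ref{thm:tree}).
\item $T(D)$ is homotopy equivalent to $C\otimes\Lambda$
(Corollary~\ref{cor:main}).
\item An operator $Z$ on $T(D)$, given as a product of closed-form matrices,
acts on the part of the homology in homological degree $h$ as multiplication by
$z^h$, where $z\in\Lambda$ is a central indeterminate (Theorem~\ref{thm:grading}).
\end{enumerate}
For a knot there is thus one generator per tree, and every link has a diagram for
which the same can be arranged (Remark~\ref{rem:links}). The homological grading
is recovered on homology; we do not assign it to individual trees.

The main step is a generalization of Jaeger's invariance theorem
(Theorem~\ref{thm:invariance}), and our proof follows his idea of sliding
markings through crossings. The homotopies used for this are familiar from
\cite{hn,bs,sano}, and reversed saddles occur as terms of a differential in
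\cite{bs}. Anticommuting variables \emph{of square zero} appear in the pointed
Khovanov homology of Baldwin, Levine and Sarkar \cite{bls}. The new point is that
sliding still works when the weights have nonzero squares. They can then be
inverted, as the reduction to spanning trees requires.

\section{Definitions}

Throughout, $D$ is a connected oriented link diagram with $n\ge1$ ordered
crossings, of which $n_+$ are positive and $n_-$ negative. Its components are
$K_1,\dots,K_\ell$. We choose an edge $p_i$ on each $K_i$ and put the basepoint
on $p_1$. For a resolution $r\in\{0,1\}^n$ and a crossing $c$, write $r^c$ for the
resolution obtained by changing $r$ at $c$, and put
\[
|r|=\sum_c r_c,\qquad \sigma(r,c)=(-1)^{\sum_{c'<c}r_{c'}}.
\]
A circle of a resolution is \emph{free} if it avoids the basepoint.

We use Bar-Natan's Frobenius algebra $A=\Z[H][X]/(X^2-HX)$
\cite{barnatan,khovanov}, with
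\[
\Delta(1)=1\otimes X+X\otimes1-H\,1\otimes1,\qquad \Delta(X)=X\otimes X.
\]
The reduced complex $C$ assigns $A$ to each free circle and $A/(X)$ to the circle
through the basepoint. It has a $\Z[H]$-basis of \emph{states}, that is,
resolutions whose free circles are labeled $1$ or $X$. A state has \emph{type}
$(\lambda,\mu)$ if $\lambda$ free circles are labeled $X$ and $\mu$ are labeled
$1$. Its gradings are
\[
h=|r|-n_-,\qquad q=|r|+n_+-2n_-+\mu-\lambda,\qquad \delta=2h-q,
\]
and $H$ has $(h,q)=(0,-2)$.

Let $s_c$ be the saddle map from the summand of $r$ to that of $r^c$. Define
$d_c$ to be $\sigma(r,c)s_c$ if $r_c=0$ and zero otherwise, and $k_c$ to be
$\sigma(r,c)s_c$ if $r_c=1$ and zero otherwise. The differential is
$d=\sum_cd_c$. For an edge $e$, let $x_e$ be multiplication by $X$ on the circle
containing $e$, so that $x_{p_1}=0$. The $x_e$ commute with each other and with
all saddles, and saddles at distinct crossings commute. Hence the $k_c$
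anticommute with each other, $k_c^2=0$, and $dk_c+k_cd=s_c^2$. If a strand passes
from the edge $e$ through $c$ to the edge $e'$, then $e$ and $e'$ meet different
arcs of either smoothing of $c$, and the formula for $\Delta$ gives
\begin{equation}\label{eq:dots}
dk_c+k_cd=x_e+x_{e'}-H,\qquad k_cx_e=k_cx_{e'}.
\end{equation}

Let $R=\Z[H,U_2,\dots,U_\ell]$, where $U_i$ has the same degree as $H$. Put
$U_1=0$ and $C[U]=C\otimes_{\Z[H]}R$. Each component has an even number of edges,
so there are signs $\ep_e=\pm1$ that alternate along every component and satisfy
$\ep_{p_i}=1$. For an edge $e$ of $K_i$, set
\[
\xi_e=\begin{cases}x_e-U_i&\text{if }\ep_e=1,\\
H-x_e-U_i&\text{if }\ep_e=-1.\end{cases}
\]
For a passage $(e,c,e')$ on $K_i$ and $k=\ep_{e'}k_c$, equation \eqref{eq:dots}
becomes
\begin{equation}\label{eq:xi}
dk+kd=\xi_{e'}-\xi_e,\qquad k(\xi_e+\xi_{e'})=(H-2U_i)k.
\end{equation}

\begin{definition}
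Let $M$ be an abelian group, placed in $\delta$-degree $0$. A \emph{weighting}
$\w$ is a finite set of markings $j$, each lying on an edge $e_j$ of a component
$K_{i(j)}$, together with \emph{weights} $w_j\in\operatorname{End}(M)$ such that
\[
w_jw_{j'}=-w_{j'}w_j\qquad\text{for }j\ne j'.
\]
The \emph{total weight} of $K_i$ is $W_i=\sum_{i(j)=i}w_j$. We call $\w$
\emph{balanced} if $W_i^2=0$ for all $i\ge2$.
\end{definition}

The squares $w_j^2$ commute with all weights. For $w\in\operatorname{End}(M)$,
let $\hat w$ be the operator $(-1)^{|r|}\otimes w$ on $C[U]\otimes M$. It
anticommutes with $d$ and the $k_c$, and commutes with the $\xi_e$.

Follow $K_{i(j)}$ along its orientation from $p_{i(j)}$ until it first reaches
$e_j$, and let $\kappa_j$ be the sum of $\ep_{e'}k_c$ over the passages
$(e,c,e')$ on the way. Thus $\kappa_j=0$ if $e_j=p_{i(j)}$. Define $b_c$, an
$R$-linear combination of the $w_j^2$, by collecting coefficients in
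\[
\sum_cb_ck_c=-\sum_j(H-2U_{i(j)})\,w_j^2\,\kappa_j .
\]
The \emph{twisted differential} on $C[U]\otimes M$ is
\begin{equation}\label{eq:twisted}
d_\w=d+\sum_j\hat w_j\xi_{e_j}+\sum_cb_ck_c.
\end{equation}
It has $\delta$-degree $2$. For a knot with $H=0$ the last sum vanishes.

We now specify the weights that we will use. Let $B$ be the localization of
$\Z[z,t_1,\dots,t_{4n}]$ at the set of primitive polynomials, and let
\[
\Lambda=B\langle w_1,\dots,w_{4n}\rangle\big/
\bigl(w_j^2-t_j,\ w_jw_{j'}+w_{j'}w_j\ (j\neq j')\bigr).
\]
Every nonzero element of $B$ is an integer times a unit, so $B$ is a principal
ideal domain whose primes are those of $\Z$. The Clifford algebra $\Lambda$ is
free over $B$ of rank $2^{4n}$. Hence $\Lambda$ is faithfully flat over $\Z$, and
a finitely generated abelian group $\Gamma$ is determined by the $B$-module
$\Gamma\otimes\Lambda$. For a prime field $\F$, the ring $\Lambda\otimes\F$ is a
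central localization of a skew polynomial ring and is finite-dimensional over the
field $B\otimes\F$, so it is a skew field.

Let $E$ be the exterior algebra over $\Z$ on $\theta_2,\dots,\theta_\ell$, where
$\theta_i$ has $(h,q)=(-1,-2)$, and take $M=E\otimes\Lambda$. Write $\theta_i$ for
left multiplication and $\iota_i$ for the dual contraction, and put $\theta_1=0$.
Let $w_j$ act by $(-1)^{\deg}$ on $E$ and by left multiplication on $\Lambda$, so
that it anticommutes with all $\theta_i$ and $\iota_i$. These operators are right
$\Lambda$-linear. For a knot, $M=\Lambda$.

\begin{definition}
A \emph{generic weighting} consists of markings $1,\dots,4n$, at least one on each
of the $2n$ edges, with weights $z_jw_j$, where $z_j\in\{1,z\}$. In addition, for
each $i\ge2$ it has one \emph{auxiliary} marking on $p_i$, of weight
\[
u_i=\iota_i-\tau_i\theta_i,\qquad\text{where }\tau_i=\sum_{i(j)=i}z_j^2t_j
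\]
is summed over the non-auxiliary markings of $K_i$. The \emph{standard weighting}
has two non-auxiliary markings on each edge, and all $z_j=1$.
\end{definition}

These weights anticommute pairwise and $u_i^2=-\tau_i$, so generic weightings are
balanced.

\section{Properties of the twisted complex}

\begin{theorem}\label{thm:invariance}
For every weighting $\w$, the operator $d_\w$ is conjugate to
\[
d+\sum_{i\ge2}\hat W_i\,\xi_{p_i}
\]
by a product of automorphisms of the form $1\pm\hat w_jk_c$. In particular, if
$\w$ is balanced, then $d_\w^2=0$, and the isomorphism type of the
$\delta$-graded complex $(C[U]\otimes M,d_\w)$ depends only on
$W_2,\dots,W_\ell$.
\end{theorem}

\begin{corollary}\label{cor:untwist}
The twisted complex of the standard weighting is homotopy equivalent to
$C\otimes\Lambda$, as a $\delta$-graded complex of right $\Lambda[H]$-modules. The
equivalence carries $U_i$ to $x_{p_i}$.
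\end{corollary}

\begin{proof}
If $V$ anticommutes with $\theta_i$ and $\iota_i$, then $1+V\theta_i$ has inverse
$1-V\theta_i$, and $\iota_i\theta_i+\theta_i\iota_i=1$ gives
\begin{equation}\label{eq:koszul}
(1+V\theta_i)\,\iota_i\,(1-V\theta_i)=\iota_i+V-V^2\theta_i.
\end{equation}
If $V=V_i$ is the sum of the non-auxiliary weights on $K_i$, the right-hand side
is $W_i$. Moreover, $1+V_i\theta_i$ commutes with $\iota_{i'}$, $\theta_{i'}$ and
$V_{i'}$ for $i'\ne i$. So $\prod_i(1+V_i\theta_i)$, followed by the automorphism
of the theorem, is an isomorphism
\[
\Psi\colon(C[U]\otimes M,\,d^+)\longrightarrow(C[U]\otimes M,\,d_\w),
\qquad d^+=d+\sum_{i\ge2}\hat\iota_i\,(x_{p_i}-U_i).
\]
The $x_{p_i}$ are commuting chain maps, so the substitution
$U_i\mapsto U_i-x_{p_i}$ is an automorphism of $(C[U],d)$. It identifies the
source of $\Psi$ with the tensor product of $C\otimes\Lambda$ and the Koszul
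resolution of $\Z$ over $\Z[U_2,\dots,U_\ell]$. That resolution is homotopy
equivalent to $\Z$ over $\Z$. Hence the map $\pi$ given by $\theta_i\mapsto0$,
$U_i\mapsto x_{p_i}$ is a homotopy equivalence from $(C[U]\otimes M,d^+)$ to
$C\otimes\Lambda$. The required equivalence is $\pi\Psi^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:invariance}]
Let $(e,c,e')$ be a passage along the orientation of $K_i$ with $e'\ne p_i$. Let
$\w'$ arise from $\w$ by moving a marking of weight $w$ from $e$ to $e'$. Put
$k=\ep_{e'}k_c$ and
\[
g=1+\hat wk.
\]
Since $(\hat wk)^2=-w^2k^2=0$, we have $g^{-1}=1-\hat wk$. We claim that
$g\,d_\w\,g^{-1}=d_{\w'}$.

The operator $\hat wk$ commutes with all $\xi$'s, $b$'s and $k$'s, and with
$\hat w_j$ for every other marking $j$. So only the terms $d$ and $\hat w\xi_e$ of
\eqref{eq:twisted} change under conjugation. By \eqref{eq:xi} and $k^2=0$,
\begin{align*}
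g\,d\,g^{-1}&=d+\hat w(kd+dk)-w^2kdk
 =d+\hat w(\xi_{e'}-\xi_e)-w^2k(\xi_{e'}-\xi_e),\\
g\,\hat w\xi_e\,g^{-1}&=\hat w\xi_e-2w^2k\xi_e .
\end{align*}
The sum of these is
\[
d+\hat w\xi_{e'}-w^2k(\xi_e+\xi_{e'})=d+\hat w\xi_{e'}-(H-2U_i)\,w^2k.
\]
Moving the marking adds $k$ to its $\kappa$, so this proves the claim.

We call this move and its inverse \emph{slides}. In either direction, the slide is
realized by $1+\ep\hat wk_c$, where $\ep$ is the sign of the edge on which the
marking arrives. Now slide every marking back to the edge $p_i$ of its component.
All $\kappa_j$ then vanish, and $\xi_{p_1}=0$, so we obtain the operator in the
statement. The $W_i$ anticommute pairwise, so its square is
$\sum_{i\ge2}W_i^2\xi_{p_i}^2$.
\end{proof}

\section{Spanning Trees}

The \emph{weight} of a free circle $S$ is
$y_S=\sum_{e_j\subset S}\ep_{e_j}w_j$. We call a weighting \emph{admissible} if it
is balanced and $y_S$ is invertible for every free circle $S$ of every resolution.

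\begin{lemma}\label{lem:generic}
Generic weightings are admissible.
\end{lemma}

\begin{proof}
Since the weights anticommute,
\[
y_S^2=\sum_{e_j\subset S}z_j^2t_j-\sum_{i\ge2,\ p_i\subset S}\tau_i ,
\]
where $j$ runs over non-auxiliary markings. This polynomial has coefficients $0$
and $\pm1$, so it is a unit of $B$ unless it is zero. Suppose it is zero. Every edge
carries some $t_j$, so the edges of $S$ form a union of components of the link. If
$S$ contains one of the four ends at a crossing, it also contains an adjacent end,
because it follows a smoothing. Being a union of components, it then contains all
four. As $D$ is connected, $S$ contains every edge, including $p_1$. This is a
contradiction.
\end{proof}

Let $\TT$ be the set of resolutions consisting of a single circle. These
correspond to the spanning trees of the Tait graph, and two of them differ at
exactly two crossings when their trees differ by one exchange. For $r\in\TT$, each
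resolution $r^c$ has exactly one free circle; denote its weight by $y_{r,c}$. For
any resolution $r$, put
\[
a_c(r)=\begin{cases}1&\text{if }r_c=0,\\ b_c&\text{if }r_c=1,\end{cases}
\qquad\text{and let}\qquad
\omega=H\sum_{\ep_{e_j}=-1}w_j-\sum_{i\ge2}U_iW_i .
\]

\begin{theorem}\label{thm:tree}
For an admissible weighting $\w$, the twisted complex is homotopy equivalent over
$R$ to $T_\w=\bigoplus_{r\in\TT}r\otimes R\otimes M$, with differential given by
\begin{multline}\label{eq:tree}
(-1)^{|r|}\,\partial(r\otimes m)=
r\otimes\Bigl(\omega+\sum_cb_c\,y_{r,c}^{-1}\Bigr)m\\
+\sum_{\substack{c<c'\\ r^{cc'}\in\TT}}\sigma(r,c)\sigma(r,c')\;
r^{cc'}\otimes a_c(r)a_{c'}(r)\bigl(y_{r,c'}^{-1}-y_{r,c}^{-1}\bigr)m .
\end{multline}
The equivalence preserves $\delta$, where $\delta(r)=|r|-n_+$. It commutes with
every endomorphism of $M$ that commutes with the weights.
\end{theorem}

Write $T(D)$ for the complex $T_\w$ of the standard weighting, and $\HH$ for
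homology.

\begin{corollary}\label{cor:main}
$T(D)$ is homotopy equivalent to $C\otimes\Lambda$, as a $\delta$-graded complex of
right $\Lambda[H]$-modules. For every graded $\Z[H]$-module $Q$, this gives a
$\delta$-graded isomorphism
\begin{equation}\label{eq:iso}
\HH\bigl(T(D)\otimes_{\Z[H]}Q\bigr)\cong\HH\bigl(C\otimes_{\Z[H]}Q\bigr)\otimes\Lambda .
\end{equation}
\end{corollary}

\begin{proof}
Combine Lemma~\ref{lem:generic}, Theorem~\ref{thm:tree} and
Corollary~\ref{cor:untwist}, and use that $\Lambda$ is flat over $\Z$.
\end{proof}

For $Q=\Z$ and $H=0$ we obtain reduced even Khovanov homology over the integers,
and for $Q=\Z[H]$ its Bar-Natan deformation. For $Q=\Z[x]/(x^2)$ and $H=-2x$ we
obtain unreduced Khovanov homology, up to a shift of $q$ by one
(cf.\ \cite{khovanov,naot}). To see this, let $x$ be the variable of the circle
through the basepoint, and replace the variable $x'$ of each free circle by
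$X=x'-x$. Then $X^2=-2xX$, and the saddle maps become those of $C$.

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
For a free circle $S$, let $X_S^+$ change the label $1$ on $S$ to $X$ and kill the
label $X$. Let $X_S^-$ change $X$ to $1$ and kill $1$. If $e\subset S$, then
$x_e-X_S^+$ is $H$ times the projection onto the label $X$. Hence
\[
d_\w=v+\rho,\qquad v=\sum_S\hat y_SX_S^+,
\]
where $\rho$ consists of the saddles $d+\sum_cb_ck_c$ and of terms that preserve
each state. The weights of distinct circles in a resolution anticommute, so
$v^2=0$.

Choose once and for all a free circle $S$ in each resolution $r\notin\TT$, and set
$G=\hat y_S^{-1}X_S^-$ on the summand of $r$. Set $G=0$ for $r\in\TT$. Let $I_0$
and $P_0$ be the inclusion of and the projection onto the summands with $r\in\TT$.
Using anticommutativity again, we find
\[
vG+Gv=1-I_0P_0,\qquad P_0I_0=1,
\]
and $G^2$, $GI_0$, $P_0G$, $vI_0$ and $P_0v$ all vanish.

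The formulas for multiplication and $\Delta$ show that each term of a saddle
changes the type of a state by $(\pm1,0)$ or $(0,\pm1)$. The other terms of $\rho$
preserve the type, and $G$ changes it by $(-1,1)$. So $G\rho$ strictly increases
$\mu-\lambda$ and is nilpotent. Under these hypotheses, the homological
perturbation lemma \cite{crainic} states that
\[
I=\sum_{\nu\ge0}(-G\rho)^\nu I_0,\qquad P=\sum_{\nu\ge0}P_0(-\rho G)^\nu
\]
are mutually inverse homotopy equivalences between $T_\w$, with differential
$\partial=P_0\rho I$, and the twisted complex. These maps and the homotopies are
built from $G$ and $\rho$, so they have the asserted linearity and degrees.

We claim that
\begin{equation}\label{eq:types}
\begin{aligned}
&(G\rho)^\nu I_0\ \text{takes values in states of type }(0,\nu),\\
&P_0(\rho G)^\nu\ \text{vanishes on all states not of type }(\nu,0).
\end{aligned}
\end{equation}
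Both statements follow by induction on $\nu$. For the first, $G$ kills states with
$\lambda=0$. So starting from type $(0,\nu)$, only the part of $\rho$ leading to
$(1,\nu)$ contributes, and $G$ takes this to $(0,\nu+1)$. For the second, $G$ takes
$(\lambda,\mu)$ to $(\lambda-1,\mu+1)$. From there $\rho$ can reach $(\nu,0)$ only
if $\mu=0$ and $\lambda=\nu+1$.

Since $P_0\rho$ kills type $(0,\nu)$ for $\nu\ge2$, we conclude that
\[
\partial=P_0\rho I_0-P_0\rho G\rho I_0 .
\]
For $r\in\TT$ every $x_e$ vanishes, so the first term is $\hat\omega$. In the
second term, a saddle at some crossing $c$ splits off a circle labeled $X$, with
coefficient $\sigma(r,c)a_c(r)$. Then $G$ relabels this circle and contributes
$(-1)^{|r|+1}y_{r,c}^{-1}$. Finally a saddle at some $c'$ merges the two circles.
Thus
\[
-P_0\rho G\rho I_0(r\otimes m)=(-1)^{|r|}\sum_{c,c'}
\sigma(r,c)\sigma(r^c,c')\;r^{cc'}\otimes a_c(r)a_{c'}(r^c)\,y_{r,c}^{-1}m,
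\]
summed over ordered pairs with $r^{cc'}\in\TT$. The terms with $c=c'$ give
$b_cy_{r,c}^{-1}$. For $c<c'$ we have $\sigma(r^c,c')=-\sigma(r,c')$ and
$\sigma(r^{c'},c)=\sigma(r,c)$, so the pairs $(c,c')$ and $(c',c)$ together give
the second line of \eqref{eq:tree}.
\end{proof}

\begin{example}
Take the standard diagram of the positive trefoil, with crossings numbered in the
order in which they are first met after the basepoint. Mark only the two edges
that precede and follow $p_1$ along the knot, the following one with weight
$-\alpha$ and the preceding one with weight $-\beta$. Here $\alpha,\beta$ are two of
the generators of $M=\Lambda$. The free circles have weights $\alpha$, $\beta$ or
$\alpha+\beta$, so this weighting is admissible. We have
$\TT=\{100,010,001\}$, $\omega=-H(\alpha+\beta)$ and
$(b_1,b_2,b_3)=(H\alpha^2,0,H\beta^2)$. The diagonal terms of \eqref{eq:tree}
cancel, $\partial$ vanishes on $010$, and
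\[
\partial(100\otimes m)=-\partial(001\otimes m)
=010\otimes H\alpha\beta(\alpha+\beta)^{-1}m .
\]
The homology is $\Lambda[H]\oplus\Lambda[H]/(H)$, as expected.
\end{example}

\begin{remark}\label{rem:links}
For links there are two ways to obtain a complex of finite rank over $\Lambda[H]$.

(a) Suppose that every free circle contains an edge of $K_1$. Then we may mark only
$K_1$, take $M=\Lambda$ and omit the $U_i$. Each $y_S^2$ is a nonempty sum of terms
$z_j^2t_j$, hence a unit. The proofs of Corollary~\ref{cor:main} and of
Theorem~\ref{thm:grading} below apply unchanged, and there is one generator per
tree. Every link has such a diagram: push fingers of $K_1$ over the other
components until each of their edges has an end at a crossing with $K_1$. Any circle
through such an edge turns onto $K_1$ at that crossing.

(b) For arbitrary $D$, impose $U_i^2=HU_i$ in $T(D)$. The Koszul factor for $K_i$ in
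the proof of Corollary~\ref{cor:untwist} becomes multiplication by $X-U$ on
$A[U]/(U^2-HU)$, where $X$ acts on $C$ as $x_{p_i}$. In the $A$-bases $(1,H-X-U)$ of
the source and $(X-U,1)$ of the target, this map is $\operatorname{diag}(1,0)$. So
the resulting complex, which has $4^{\ell-1}$ generators per tree, is homotopy
equivalent to a sum of $2^{\ell-1}$ shifted copies of $C\otimes\Lambda$.
\end{remark}

\section{Recovering the bigrading}

The twisted differential is not homogeneous for $h$. However, on the twisted complex
the action of $z^h$ amounts to rescaling the weights, and a rescaling can be carried
out by slides. We first compute the effect of one slide on spanning trees.

\begin{proposition}\label{prop:slide}
Let $\w$ and $\w'$ be admissible weightings related by a slide, realized by
$g=1+\ep\hat wk_c$. Let primes denote the data of $\w'$. Then the homotopy
equivalence $F=P'gI\colon T_\w\to T_{\w'}$ is given by
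\begin{multline}\label{eq:slide}
F(r\otimes m)=r\otimes m+\ep\sum_{c'\,:\,r^{cc'}\in\TT}r^{cc'}\otimes
\Bigl((r^{c'})_c\,\sigma(r,c')\sigma(r^{c'},c)\,a_{c'}(r)\,w\,y_{r,c'}^{-1}\\
-r_c\,\sigma(r,c)\sigma(r^c,c')\,a'_{c'}(r^c)\,(y'_{r,c})^{-1}w\Bigr)m ,
\end{multline}
where the sum includes $c'=c$.
\end{proposition}

\begin{proof}
By \eqref{eq:types}, $I$ takes values in types $(0,\nu)$ and $P'$ is supported on
types $(\nu',0)$. Hence $P'I=1$. The only ways for the saddle $k_c$ to pass from the
first family of types to the second are $(0,1)\to(0,0)$ and $(0,0)\to(1,0)$.
Therefore
\[
F=1-\ep\,P_0\,\hat wk_c\,G\rho I_0-\ep\,P_0\,\rho'G'\,\hat wk_c\,I_0 .
\]
We evaluate both terms as in the proof of Theorem~\ref{thm:tree}. In the first,
$\hat w$ and $G$ contribute the signs $(-1)^{|r|}$ and $(-1)^{|r|+1}$. In the second,
both contribute $(-1)^{|r|+1}$. This gives \eqref{eq:slide}.
\end{proof}

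Next, suppose that $\w$ is generic and has a non-auxiliary marking $j$ on $p_i$ with
$z_j=1$. Let $\w'$ be the generic weighting obtained by changing $z_j$ to $z$. This
also changes $u_i$ to some $u_i'$ if $i\ge2$. Put
\[
\varphi_j=1+(z-1)w_j\theta_i=(1+zw_j\theta_i)(1+w_j\theta_i)^{-1}.
\]
For $i\ge2$, equation \eqref{eq:koszul} shows that $u_i+w_j$ and $u_i'+zw_j$ are the
conjugates of $\iota_i-(\tau_i-t_j)\theta_i$ by $1+w_j\theta_i$ and
$1+zw_j\theta_i$. So $\varphi_j$ conjugates the former to the latter, and it commutes
with all other weights. The markings on $p_i$ enter $v$, $\rho$ and $G$ only through
the sum of their weights. Hence $\varphi_j$ intertwines these operators for $\w$ and
$\w'$, and so also $I$, $P$ and $\partial$. For $i=1$ the same holds with
$\varphi_j=1$, since markings on $p_1$ do not enter at all.

Now start with the standard weighting $\w$. For $j=1,\dots,4n$ in turn, slide the
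marking $j$ back to $p_{i(j)}$, change $z_j$ to $z$, and slide the marking forward to
its original edge. The other marking on that edge stays in place meanwhile, so all
weightings along the way are generic. Call the final one $\w_z$. Let
$Y\colon T_\w\to T_{\w_z}$ be the composite of the corresponding $O(n^2)$ maps
\eqref{eq:slide} and $\varphi_j$. Let $z^h$ be the operator that multiplies by
$z^{|r|-n_--s}$ in resolution $r$ and exterior degree $s$, and define
\[
Z=z^h\,Y\colon T(D)\longrightarrow T(D).
\]

\begin{theorem}\label{thm:grading}
The operator $Z$ is right $\Lambda[H]$-linear, preserves $\delta$, and satisfies
$Z\partial=z\,\partial Z$. For every graded $\Z[H]$-module $Q$ and every integer $s$,
the isomorphism \eqref{eq:iso} restricts to an isomorphism
\[
\ker\Bigl(Z-z^s\ \text{on }\HH\bigl(T(D)\otimes_{\Z[H]}Q\bigr)\Bigr)
\cong\HH^{s}\bigl(C\otimes_{\Z[H]}Q\bigr)\otimes\Lambda ,
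\]
where $\HH^s$ is the homology in homological degree $s$. In particular, the pair
$(T(D),Z)$ determines the bigraded reduced and unreduced Khovanov homology of $D$ over
the integers.
\end{theorem}

\begin{proof}
Conjugation by $z^h$ fixes $w_j$ and $\xi_e$, multiplies $d$ and $\iota_i$ by $z$, and
multiplies $k_c$ and $\theta_i$ by $z^{-1}$. Let the subscript $z$ denote the data of
$\w_z$. Its weights are $zw_j$ and $\iota_i-z^2\tau_i\theta_i$, where $\tau_i$ refers
to $\w$, and its coefficients of the $k_c$ are $z^2b_c$. Hence conjugation by $z^h$
takes $v_z$, $\rho_z$, $G_z$ to $zv$, $z\rho$, $z^{-1}G$. It follows that
\[
z^hP_z=Pz^h,\qquad z^h\partial_z=z\,\partial z^h .
\]
Since $Y$ is a chain map, $Z\partial=z\,\partial Z$. In particular, $Z$ acts on
homology.

For a non-auxiliary marking $j$, let $k^{(1)},\dots,k^{(a)}$ be the terms of
$\kappa_j$ in the order in which they are met. For $w\in\{w_j,zw_j\}$ put
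\[
\Psi_j(w)=(1+\hat wk^{(a)})\cdots(1+\hat wk^{(1)})\,(1+w\theta_{i(j)}).
\]
Factors belonging to different markings commute, because $w\theta_i=\hat w\hat\theta_i$
and because the $k_c$ and $\hat\theta_i$ anticommute with each other and with the
$\hat w_j$. Since $\theta_i^2=0$, the isomorphism $\Psi$ in the proof of
Corollary~\ref{cor:untwist} is $\prod_j\Psi_j(w_j)$. Put $\Psi_z=\prod_j\Psi_j(zw_j)$.
By the first paragraph, $z^h\Psi_z=\Psi z^h$.

On the twisted complexes, the moves performed on the marking $j$ compose to
$\Psi_j(zw_j)\Psi_j(w_j)^{-1}$. So all moves together compose to $\Psi_z\Psi^{-1}$. At
each intermediate weighting, $IP$ is homotopic to the identity. Hence $Y$ is homotopic
to $P_z\Psi_z\Psi^{-1}I$, and this remains true after tensoring with $Q$. Therefore $Z$
induces the same map on homology as
\[
z^hP_z\Psi_z\Psi^{-1}I=(P\Psi)\,z^h\,(\Psi^{-1}I).
\]
The isomorphism \eqref{eq:iso} is induced by $\pi\Psi^{-1}I$, and $\pi$ preserves $h$.
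So $Z$ corresponds to multiplication by $z^s$ on
$\HH^s(C\otimes_{\Z[H]}Q)\otimes\Lambda$. For $s\ne s'$ the element $z^s-z^{s'}$ is a
unit of $B$, which identifies the kernel. Finally, $q=2h-\delta$, and a finitely
generated abelian group is determined by its tensor product with $\Lambda$.
\end{proof}

\section{Relation to earlier twisted complexes}

Set $H=U_i=0$. Then $b_c=\omega=0$ and $\xi_e^2=0$, so $d_\w^2=0$ whether or not $\w$
is balanced, and Theorems~\ref{thm:invariance} and~\ref{thm:tree} hold without that
condition.

If $M$ is a commutative ring of characteristic $2$, any family of its elements is a
weighting, and \eqref{eq:twisted} is the reduced twisted differential of
\cite{jaeger}. Theorem~\ref{thm:invariance} then becomes Jaeger's theorem for reduced
link complexes, and the nonzero entries of \eqref{eq:tree} become Roberts'
coefficients $1/y_{r,c}+1/y_{r,c'}$. For a knot, $T(D)/(2,H)$ is a complex of this
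kind over the field $\Lambda/2=\F_2(z,w_1,\dots,w_{4n})$. So Theorem~\ref{thm:grading}
also recovers the bigrading in the original characteristic $2$ setting. If instead the
weights are the generators of an exterior algebra, \eqref{eq:twisted} is a reduced
version of the pointed differential of \cite{bls}.

Finally, noncommutative coefficients cannot be avoided in this construction. For
arbitrary endomorphisms $w_j$ of $M$, the square of $d+\sum_j\hat w_j\xi_{e_j}$ changes
the labels $1\otimes1$ on two free circles $S,S'$ to $X\otimes X$ with coefficient
$y_Sy_{S'}+y_{S'}y_S$. So as soon as some resolution has two free circles, commuting
weights for which the $y_S$ are invertible give a differential only if $2M=0$.

\end{document}
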